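\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hf}{Hf}
\DeclareMathOperator{\ad}{ad}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\p}{\partial}

\title{CKP Hierarchy, Lax Equations in Odd Times\\ and Hafnian Formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bosonic CKP tau function of van de Leur, Orlov and Shiota [\textit{SIGMA} \textbf{8} (2012), 036] depends on commuting times and on Grassmann odd times. Lax equations were known only for the former. We construct Sato--Wilson and Lax equations for all the odd times, and prove that the Sato--Wilson equations are equivalent to the bilinear equation. The wave function is obtained from the tau function by means of an explicit invertible linear operator. For the dressing operator proposed originally, we show that Lax equations in the odd times fail. The same linear operator turns all the CKP orthogonal polynomials into Hafnians and gives a determinant formula for every tau function, odd times included.
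\end{abstract}

\section{Introduction}

Date, Jimbo, Kashiwara and Miwa \cite{DJKM6} proposed to describe the CKP hierarchy by a free bosonic field $\phi(z)$. The bosonization of this field was carried out by van de Leur, Orlov and Shiota \cite{LOS}. Their tau function $\tau$ depends on the usual times $t_1,t_3,\dots$ and on Grassmann odd times $t_{1/2},t_{3/2},\dots$, and it satisfies one bilinear equation. From this equation they deduced the Lax equations in the usual times, with the odd times set to zero. They also introduced a super wave function and its dressing operator $K$, and left open the problem of finding Lax equations in the odd times. The problem was recorded again by Yang, Geng and Cheng \cite[Section~2]{YGC}. Later work has dealt mainly with the restriction $\tau_0$ of $\tau$ to vanishing odd times. A CKP tau function in the usual times was constructed by Chang and Wu \cite{CW} and studied in \cite{AHH,KZ}, and its identification with $1/\tau_0$ is treated in \cite{WGC,YGC}. A second bosonization was found by Anguelova, see \cite{An}. As far as we know, the question of the odd flows has remained open.

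Here we answer it. In Section~\ref{sec:U} we introduce an invertible linear operator $\cU$ on functions of all the times. Each coefficient of $\cU\tau$ with respect to the odd times is a finite sum of derivatives of the coefficients of $\tau$. In Section~\ref{sec:Lax} we use $\cU$ to attach a new dressing operator $\cK$ to $\tau$. The main result, Theorem~\ref{thm:main}, says that $\tau$ satisfies the bilinear equation if and only if $\cK$ satisfies the Sato--Wilson equations in the odd times. The equations in the usual times and the Lax equations \eqref{Lax} follow from these. Theorem~\ref{thm:osp} describes exactly which solutions of the Sato--Wilson equations arise. The change of dressing operator cannot be avoided: by Theorem~\ref{thm:nogo}, already for a very simple solution the Lax operator built from $K$ satisfies no Lax equation in any of the times $t_{3/2},t_{5/2},\dots$. Section~\ref{sec:Hf} concerns the orthogonal polynomials $\mathsf C_\lambda$ of \cite{LOS}, for which a Hafnian formula was given there when all odd times except $t_{1/2}$ vanish. We remove this restriction, write every tau function by means of a determinant, and recover it explicitly from $\tau_0$.

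Several of our tools are well known. The combination of $\phi(z)$ with a neutral fermion, and the odd currents formed from the two, come from the super boson--fermion correspondence of type $B$ of Kac and van de Leur \cite{KL}. Lax equations with odd flows go back to Manin and Radul \cite{MR}; other families of odd flows are considered in \cite{Mu,Ra,Ta}, and the orthosymplectic reduction is due to Ueno, Yamada and Ikeda \cite{UYI}. Lemma~\ref{lem:Sato} is an adaptation of Sato's Grassmannian argument \cite{Sa}. What is new is the operator $\cU$ and the link it provides between these structures and the tau function of \cite{LOS}. All functions below are formal power series in the times.

\section{CKP tau function and the operator $\cU$}\label{sec:U}

We first recall the bosonization formula and solve the bilinear equation in the Fock space. We then define $\cU$ and express it as a vacuum expectation value.

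\subsection{Bosonization and the bilinear equation}

Realize the Fock space as $F=\CC[y_0,y_1,\dots]$, with vacuum vector $1$, and put
\[
\phi(z)=\sum_{n\ge0}\bigl(y_nz^n+(-1)^nz^{-n-1}\p_{y_n}\bigr).
\]
For odd $k>0$ the currents $J_k$ are the commuting operators determined by $[J_k,\phi(z)]=z^k\phi(z)$ and $J_k1=0$. We write
\[
t=(t_1,t_3,\dots),\qquad \xi_n=\tfrac12t_{n+\frac12}\quad(n\ge0),\qquad \bt=(t,\xi),\qquad x=t_1 .
\]
Put $\p_k=\p/\p t_k$ for odd $k$, $\p_k=0$ for even $k$, and $\p=\p_1$. Derivatives in odd variables act from the left. Give $t_k$ the weight $k$, and $y_n$ and $\xi_n$ the weight $n+\frac12$. Let $\hat F$ and $R$ be the completions of $F$ and $\CC[t,\xi]$ with respect to the weight. Set
\begin{gather*}
\varphi(t,z)=\sum_{k>0,\ \mathrm{odd}}t_kz^k,\qquad
\nabla(z)=\sum_{k>0,\ \mathrm{odd}}\frac2kz^{-k}\p_k,\\
\theta(z)=\sum_{n\ge0}\bigl((2n+1)\xi_n(-z)^n+z^{-n-1}\p_{\xi_n}\bigr).
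\end{gather*}
We often abbreviate $\varphi(t,z)$ to $\varphi$.

The bosonization theorem of \cite[Section~2]{LOS} states that there is a weight-preserving linear isomorphism $\sigma\colon\hat F\to R$ such that\footnote{The normalization of $\theta(z)$ is the one dictated by the anticommutation relations in \cite{LOS}; it agrees with \cite[Section~2]{YGC}.}
\begin{equation}\label{boson}
\sigma(1)=1,\qquad \sigma J_k\sigma^{-1}=\p_k,\qquad
\sigma\phi(z)\sigma^{-1}=X(z):=e^{\varphi(t,z)}e^{\nabla(z)}\theta(z).
\end{equation}
Since $X(z)$ is odd, $\sigma$ matches parity in the $y_n$ with parity in the $\xi_n$. The CKP bilinear equation is
\begin{equation}\label{bil}
\Res_zX(z)\tau\otimes X(-z)\tau=0,\qquad \tau\in R .
\end{equation}
We write $\tau_0=\tau|_{\xi=0}$. The next lemma is a formal version of the classical characterization of Gaussians by rotation invariance; compare \cite[Section~2]{An}.

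\begin{lemma}\label{lem:Gauss}
The solutions of \eqref{bil} are the constant multiples of the series $\sigma(v_A)$, where
\[
v_A=\exp\Bigl(\frac12\sum_{m,n\ge0}A_{mn}y_my_n\Bigr)
\]
and $A$ is an arbitrary symmetric complex matrix.
\end{lemma}

\begin{proof}
For $v=\sigma^{-1}\tau$ the equation reads
\[
v(y')\sum_ny'_n\,\p_{y_n}v(y)=v(y)\sum_ny_n\,\p_{y'_n}v(y'),
\]
and $v_A$ satisfies it. Let $v\ne0$ be a solution, and let $v_d$ be its nonzero homogeneous part of lowest ordinary degree $d$. If $d>0$, the terms of degree $d-1$ in $y'$ give $\p_{y_n}v_d=0$ for all $n$, which is impossible. So we may assume $v(0)=1$. The terms linear in $y'$ now give $\p_{y_m}v=\sum_nA_{mn}y_nv$ with $A_{mn}=\p_{y_m}\p_{y_n}v(0)$. Hence $v=v_A$.
\end{proof}

In particular, nothing is lost by considering only even series $\tau$ with $\tau(0)=1$.

\subsection{The operator $\cU$}

Write $e^{\nabla(z)}=\sum_kh_kz^{-k}$, so that $h_0=1$, $h_1=2\p$, $h_2=2\p^2$, and $h_k=0$ for $k<0$. For $n\ge0$ put
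\[
q_n=\Res_zz^ne^{\nabla(z)}\theta(z)
=\sum_{m=0}^nh_{n-m}\p_{\xi_m}+\sum_{m\ge0}(-1)^m(2m+1)\xi_mh_{n+m+1}.
\]
These operators satisfy
\begin{equation}\label{qq}
q_mq_n+q_nq_m=\sum_{j\in\mathbb Z}(-1)^j(2j+1)h_{m-j}h_{n+j+1}=4(-1)^n\p_{m+n+1}.
\end{equation}
To obtain the second equality, put $a=m-j$ and $b=n+j+1$, so that $2j+1=b-a+m-n$. The series $h(u)=\sum h_ku^k$ satisfies $h(-u)h(u)=1$. Hence the term $m-n$ contributes nothing, and $\sum_{a,b}(-1)^a(b-a)h_ah_bu^{a+b}=2uh'(u)/h(u)=4\sum_ku^k\p_k$.

We define $\cU$ by Taylor's formula in the odd variables, with $\p_{\xi_n}$ replaced by $q_n$:
\begin{equation}\label{U}
\cU f=\sum_{k\ge0}\ \sum_{0\le n_1<\dots<n_k}\xi_{n_k}\cdots\xi_{n_1}\,
\bigl(q_{n_1}\cdots q_{n_k}f\bigr)\big|_{\xi=0}.
\end{equation}
It preserves weight and parity. Let $I\subset R$ be the ideal of series that vanish at $\xi_1=\xi_2=\dots=0$. Since $(q_0f)|_{\xi=0}=(\p_{\xi_0}f)|_{\xi=0}$, we have $\cU f\equiv f \pmod I$.

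To put $\cU$ in closed form, introduce
\begin{gather*}
\tilde\xi_m=\sum_{n\ge0}\xi_nh_{n-m}\quad(m\in\mathbb Z),\qquad
\Omega=\frac12\sum_{m\ge0}(-1)^m(2m+1)\tilde\xi_{-m-1}\tilde\xi_m,\\
\hat t_k=t_k-2\sum_{0\le m<n,\ m+n=k-1}(-1)^n\xi_m\xi_n\qquad(k\ \text{odd}).
\end{gather*}
By $f(t,\tilde\xi)$ we mean the result of replacing each $\xi_m$ in $f$ by the operator $\tilde\xi_m$, which then acts on the coefficients of $f$.

\begin{lemma}\label{lem:U}
We have $\cU f=\bigl(e^{\Omega}f(t,\tilde\xi)\bigr)\big|_{t\to\hat t}$. In particular, $\cU$ is invertible.
\end{lemma}

\begin{proof}
Let the $q_n$ act on a second set of odd variables $\xi'$, anticommuting with $\xi$. Then \eqref{U} is the value of $e^{\xi_0q_0}e^{\xi_1q_1}\cdots f(t,\xi')$ at $\xi'=0$. By \eqref{qq} the commutators of the exponents are central, and
\begin{equation}\label{BCH}
e^{\xi_0q_0}e^{\xi_1q_1}\cdots=\exp\Bigl(\sum_k(\hat t_k-t_k)\p_k\Bigr)\exp\Bigl(\sum_n\xi_nq_n\Bigr).
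\end{equation}
Now $\sum\xi_nq_n=\alpha+\beta$, where $\alpha=\sum_{m\ge0}\tilde\xi_m\p_{\xi'_m}$ and $\beta=\sum_{m\ge0}(-1)^m(2m+1)\tilde\xi_{-m-1}\xi'_m$. Since $[\alpha,\beta]=2\Omega$, we have $e^{\alpha+\beta}=e^\Omega e^\beta e^\alpha$, and the formula follows. The shift of $t$ and the operator $e^\Omega$ are invertible. The substitution $\xi\to\tilde\xi$ is inverted by the same substitution with $-\nabla$ in place of $\nabla$.
\end{proof}

\subsection{Neutral fermions}

Take new variables $s=(s_1,s_3,\dots)$, with $s_k$ of weight $k$, and a symbol $\kappa$ with $\kappa^2=1$. On $F'=\CC[s]\oplus\kappa\CC[s]$ consider the neutral fermion of the BKP theory \cite{DJKM4},
\[
\psi(z)=\sum_{n\in\mathbb Z}\psi_nz^n=\kappa\,e^{\varphi(s,z)}e^{-\nabla_s(z)},\qquad
\psi_m\psi_n+\psi_n\psi_m=2(-1)^n\delta_{m,-n}.
\]
Here $\nabla_s$ is $\nabla$ written in the variables $s$. Let $\cF$ be the completion of $F\otimes F'$, and identify $v\in\hat F$ with $v\otimes1$. We grade $\cF$ by the degree in $\kappa$, so that $\phi(z)$ is even and $\psi(z)$ is odd. Let $\ell\colon\cF\to\CC$ be evaluation at $y=0$, $s=0$, $\kappa=1$. Then
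\begin{equation}\label{ell}
\ell\, y_n=0\quad(n\ge0),\qquad \ell\,\psi_n=0\quad(n>0),\qquad \ell\,\psi_0=\ell .
\end{equation}
Put
\[
E_k=J_k+\frac{\p}{\p s_k},\qquad Q_n=\Res_zz^n\psi(-z)\phi(z),\qquad
\Gamma=\bigl(e^{\xi_0Q_0}e^{\xi_1Q_1}\cdots\bigr)e^{\sum t_kE_k}.
\]
The times in $\Gamma$ are parameters; the $\xi_n$ commute with $\phi(z)$ and anticommute with $\psi(z)$. We extend $\ell$ linearly over $R$, with coefficients written on the left. Note that $\Gamma1=1$. Define a linear map $\pi\colon\cF\to R$ by $\pi(v\otimes\kappa^if(s))=f(t)\sigma(v)$, and set
\[
\eta(z)=\sum_{n\ge0}\xi_nz^n,\qquad \epsilon(z)=z\,\eta(z)\eta(-z),\qquad \hat\varphi(z)=\varphi(\hat t,z).
\]

\begin{lemma}\label{lem:Gamma}
For $u\in\cF$ we have $\ell(\Gamma u)=\cU\pi(u)$. Moreover,
\begin{equation}\label{conj}
\begin{aligned}
\Gamma\psi(z)\Gamma^{-1}&=e^{\hat\varphi(z)}\bigl((1+\epsilon(z))\psi(z)+2z\eta(z)\phi(z)\bigr),\\
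\Gamma\phi(z)\Gamma^{-1}&=e^{\hat\varphi(z)}\bigl(\eta(-z)\psi(z)+(1-\epsilon(z))\phi(z)\bigr).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{boson}, the map $\sigma\otimes1$ carries $\psi(-z)\phi(z)$ to $\kappa\,e^{\varphi(t-s,z)}e^{\nabla(z)+\nabla_s(z)}\theta(z)$. Restricting to $s=t$, $\kappa=1$ gives $\pi Q_n=q_n\pi$. Also $\pi E_k=\p_k\pi$ and $\ell(u)=\pi(u)|_{\bt=0}$. Expanding $\Gamma$ and comparing with \eqref{U}, we obtain the first statement.

The operator $\ad E_k$ multiplies both fields by $z^k$, and the commutation relations give
\[
Q_n\phi(z)-\phi(z)Q_n=(-z)^n\psi(z),\qquad Q_n\psi(z)+\psi(z)Q_n=2z^{n+1}\phi(z).
\]
So on these two fields the operators $\ad Q_n$ satisfy \eqref{qq}, with $z^k$ in place of $\p_k$ for odd $k$. As in \eqref{BCH}, conjugation by $\Gamma$ therefore equals $e^{\hat\varphi(z)}e^{\ad\Xi}$, where $\Xi=\sum\xi_nQ_n$. We have $[\Xi,\phi(z)]=\eta(-z)\psi(z)$ and $[\Xi,\psi(z)]=2z\eta(z)\phi(z)$. The third power of $\ad\Xi$ kills both fields because $\eta(z)^2=0$. This gives \eqref{conj}.
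\end{proof}

Thus $\Gamma$ acts linearly on the pair $\psi(z)$, $\phi(z)$. This property is the source of the linear problems below.

\section{Lax equations in odd times}\label{sec:Lax}

In this section we attach a dressing operator to an arbitrary even series $\tau$ and translate \eqref{bil} into equations for that operator. As in \cite{LOS}, the times $x=t_1$ and $\xi_0=\frac12t_{1/2}$ serve as the space variables.

\subsection{Super PDOs and the vacuum wave function}

Put
\[
D=\p_{\xi_0}-2\xi_0\p,\qquad \bar D=\p_{\xi_0}+2\xi_0\p .
\]
These operators anticommute, and $\bar D^2=-D^2=2\p$. We work in the ring $R((D^{-1}))$ of super pseudo-differential operators. For $P$ in this ring, $P_+\in R[D]$ is its differential part and $P_-=P-P_+$.

For $n\ge1$ the odd flows will be taken along the vector fields
\begin{equation}\label{Dn}
D_n=\p_{\xi_n}-2(-1)^n\Bigl(\xi_n\p_{2n+1}+2\sum_{0<m<n}\xi_m\p_{m+n+1}\Bigr).
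\end{equation}
They satisfy $D_n^2=-2(-1)^n\p_{2n+1}$. They anticommute with $D$ and $\bar D$, so they act coefficientwise as odd derivations of $R((D^{-1}))$. We also put
\[
\Lambda_n=(-\p)^n\p_{\xi_0}+2\xi_0\p^{n+1}=
\begin{cases}2^{-n}D^{2n+1},&n\ \text{odd},\\ 2^{-n}\bar D^{2n+1},&n\ \text{even}.\end{cases}
\]

Our wave functions have two components, on which operators act separately. They lie in $\CC((z^{-1}))^2[[\bt]]$. The vacuum wave function is
\[
\cE=e^{\hat\varphi(z)}\bigl(1+\epsilon(z),\ \eta(-z)\bigr).
\]

\begin{lemma}\label{lem:E}
We have $\p_k\cE=z^k\cE$ for odd $k$, and
\[
D\cE=e^{\hat\varphi(z)}\bigl(-2z\eta(z),\ 1-\epsilon(z)\bigr),\qquad D_n\cE=\Lambda_n\cE .
\]
\end{lemma}

\begin{proof}
Since $\epsilon(z)\eta(\pm z)=0$, we can write $\cE=e^\chi(1,\eta(-z))$, where
\[
\chi=\hat\varphi(z)+\epsilon(z)=\varphi(t,z)-2\sum_{0\le m<n}(-1)^m\xi_m\xi_nz^{m+n+1}.
\]
Differentiation gives $D\chi=-2z\eta(z)$ and $D_n\chi=(-z)^n\p_{\xi_0}\chi+2\xi_0z^{n+1}$. Also $D\eta(-z)=1$ and $D_n\eta(-z)=(-z)^n$. The formulae follow.
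\end{proof}

Every $P\in R((D^{-1}))$ can be written uniquely as $p(\p)+r(\p)D$, with coefficients on the left, and we set $P\cE=p(z)\cE+r(z)D\cE$. We have $P=P_-$ exactly when $p$ and $r$ are $O(z^{-1})$. The map $P\mapsto P\cE$ is injective, because
\begin{equation}\label{E0}
\cE|_{\bt=0}=(1,0),\qquad D\cE|_{\bt=0}=(0,1).
\end{equation}

Call an operator $\cK=1+\sum_{j\ge1}k_jD^{-j}$ \emph{admissible} if it is even and all $k_j$ vanish at $\xi=0$. For reasons of parity, an admissible operator satisfies
\begin{equation}\label{body}
\cK\equiv1+(\hat w(t,\p)-1)\xi_0\p_{\xi_0},\qquad \cK\cE\equiv(e^\varphi,\ \xi_0w)\pmod I,
\end{equation}
where $w=\hat w(t,z)e^{\varphi}$ and $\hat w(t,z)=1+O(z^{-1})$.

\subsection{Wave function and dressing operator}

Let $\tau\in R$ be even, with $\tau(0)=1$. We do not yet assume \eqref{bil}. Define
\begin{equation}\label{wave}
T=\cU\tau,\qquad
\cW=\frac1T\Bigl(\cU\bigl(e^{\varphi(t,z)}\tau\bigr),\ \cU\bigl(X(z)\tau\bigr)\Bigr).
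\end{equation}

\begin{lemma}\label{lem:K}
There is a unique operator $\cK=\cK_\tau$ with $\cW=\cK\cE$. It is admissible, and its first coefficient is $k_1=2D\log T$.
\end{lemma}

\begin{proof}
Let $v=\sigma^{-1}\tau$. Then $\pi(\psi(z)v)=e^\varphi\tau$ and $\pi(\phi(z)v)=X(z)\tau$. By Lemma~\ref{lem:Gamma},
\[
T=\ell(\Gamma v),\qquad T\cW=\bigl(\ell(\Gamma\psi(z)v),\ \ell(\Gamma\phi(z)v)\bigr).
\]
Put $a(z)=\ell(\psi(z)\Gamma v)$ and $b(z)=\ell(\phi(z)\Gamma v)$. The vector $v$ is even in $y$, each $Q_n$ changes the parity in $y$, and each $E_k$ preserves it. Hence $a$ is even and $b$ is odd in $\xi$. By \eqref{ell} we have $a=T+O(z^{-1})$ and $b=O(z^{-1})$. Formula \eqref{conj} and Lemma~\ref{lem:E} give $T\cW=a\,\cE+b\,D\cE$. So
\[
\cK=T^{-1}\bigl(a(\p)+b(\p)D\bigr).
\]
At $\xi=0$ we have $b=0$, and the first component of $\cW$ is $e^\varphi$, so $a=T$ there. Thus $\cK$ is admissible.

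Since $e^{\xi_0Q_0}$ is the leftmost factor of $\Gamma$ and $q_0^2=2\p$, we have $DT=\ell(Q_0\Gamma v)$. By \eqref{ell} this equals $\ell(\psi_0\p_{y_0}\Gamma v)=-\Res_zb$; the sign comes from moving $\psi_0$ past an odd coefficient. Finally, $\p^{-1}D=-2D^{-1}$ gives the value of $k_1$.
\end{proof}

Since $\cU$ is the identity modulo $I$, the function $w$ in \eqref{body} is in this case
\begin{equation}\label{w}
w=\tau_0^{-1}\,\p_{\xi_0}X(z)\tau\big|_{\xi=0}.
\end{equation}
This is the ordinary CKP wave function of \cite{LOS}.

\subsection{The bilinear equation as Sato--Wilson equations}

For an admissible $\cK$ consider the equations
\begin{gather}
D_n\cK=-\bigl(\cK\Lambda_n\cK^{-1}\bigr)_-\cK,\qquad n=1,2,3,\dots,\label{SWodd}\\
\p_k\cK=-\bigl(\cK\p^k\cK^{-1}\bigr)_-\cK,\qquad k=1,3,5,\dots.\label{SWeven}
\end{gather}
Write $\cL_n=\cK\Lambda_n\cK^{-1}$ and $B_n=(\cL_n)_+$. For a matrix $A$, not necessarily symmetric, let $V_A\subset\CC((z^{-1}))$ be the span of the series
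\begin{equation}\label{VA}
g_n(z)=z^n+\sum_{m\ge0}(-1)^mA_{mn}z^{-m-1},\qquad n\ge0 .
\end{equation}

\begin{lemma}\label{lem:Sato}
For an admissible $\cK$ and $\cW=\cK\cE$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] for some matrix $A$, all Taylor coefficients of $\cW$ in $\bt$ lie in $\CC[z]\oplus V_A$;
\item[\rm(ii)] $\cK$ satisfies \eqref{SWodd} and \eqref{SWeven};
\item[\rm(iii)] $\cK$ satisfies \eqref{SWodd};
\item[\rm(iv)] $D_n\cW\in R[D]\,\cW$ for all $n\ge1$.
\end{enumerate}
In this case $D_n\cW=B_n\cW$, and $A$ and $\cK$ determine each other.
\end{lemma}

\begin{proof}
Put $V=\CC[z]\oplus V_A$. The space $V[[\bt]]$ is stable under derivatives and under multiplication by $R$. We claim that
\begin{equation}\label{star}
P=P_-\quad\text{and}\quad P\cE\in V[[\bt]]\qquad\text{imply}\qquad P=0 .
\end{equation}
Indeed, write $P=p(\p)+r(\p)D$. By \eqref{E0}, a nonzero Taylor coefficient of $(p,r)$ of lowest weight would lie in $V$. But $V$ has no nonzero element that is $O(z^{-1})$.

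By Lemma~\ref{lem:E},
\begin{equation}\label{diff}
D_n\cW-B_n\cW=\bigl(D_n\cK+(\cL_n)_-\cK\bigr)\cE,
\end{equation}
and the operator on the right has negative order. There is a similar identity for $\p_k$. So (i) implies (ii) by \eqref{star}. Clearly (ii) implies (iii). By \eqref{diff}, (iii) implies $D_n\cW=B_n\cW$, and hence (iv).

Assume (iv). The module $R[D]\cW$ is stable under $D$ and all $D_n$. Taking squares, we see that it is stable under all $\p_k$, and therefore under all $\p_{\xi_n}$. So the Taylor coefficients of $\cW$ span the same space as the series $D^j\cW|_{\bt=0}$, $j\ge0$. By \eqref{body} this space is spanned by the pairs $(z^j,0)$ and $(0,\p^jw|_{t=0})$. Since $\p^jw|_{t=0}=z^j+O(z^{j-1})$, it equals $\CC[z]\oplus V_A$ for a unique $A$. This proves (i). Two solutions with the same $A$ coincide, by \eqref{star} applied to their difference.
\end{proof}

\begin{theorem}\label{thm:main}
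An even series $\tau\in R$ with $\tau(0)=1$ satisfies the CKP bilinear equation \eqref{bil} if and only if $\cK=\cK_\tau$ satisfies the Sato--Wilson equations \eqref{SWodd} in the odd times.

In that case \eqref{SWeven} holds as well, and $D_n\cW=B_n\cW$. The operator $L=\cK\p\cK^{-1}$ satisfies the Lax equations
\begin{equation}\label{Lax}
D_nL=[B_n,L]\quad(n\ge1),\qquad \p_kL=\bigl[(L^k)_+,L\bigr]\quad(k\ \text{odd}).
\end{equation}
The odd operators $\cL=\cK D\cK^{-1}$ and $\bar\cL=\cK\bar D\cK^{-1}$ satisfy $\bar\cL^2=-\cL^2=2L$ and the closed system
\begin{equation}\label{Laxodd}
D_n\cL=-[(\cL_n)_-,\cL]_s,\qquad D_n\bar\cL=-[(\cL_n)_-,\bar\cL]_s .
\end{equation}
Here $[\ ,\ ]_s$ is the supercommutator, $\cL_n=2^{-n}\cL^{2n+1}$ for odd $n$, and $\cL_n=2^{-n}\bar\cL^{2n+1}$ for even $n$.
\end{theorem}

\begin{proof}
Let $v=\sigma^{-1}\tau$. The Taylor coefficients of the first component of \eqref{wave} always lie in $\CC[z]$. The series $T$ is invertible, and $\cU\sigma$ is an isomorphism on each weight space. So condition (i) of Lemma~\ref{lem:Sato} says that the coefficient of every monomial in $y$ in $\phi(z)v$ lies in $V_A$. By \eqref{VA} this means
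\[
\p_{y_m}v=\sum_nA_{mn}y_nv\qquad\text{for all}\ m\ge0 .
\]
These equations force $A_{mn}=\p_{y_m}\p_{y_n}v(0)$. Hence they hold exactly when $A$ is symmetric and $v=v_A$. Lemmas~\ref{lem:Gauss} and~\ref{lem:Sato} now give the equivalence, the equations \eqref{SWeven} and the linear problems. To obtain \eqref{Lax} and \eqref{Laxodd}, differentiate the definitions of $L$, $\cL$ and $\bar\cL$, and use that $\cL_n$ commutes with $L$.
\end{proof}

By \eqref{Dn}, each derivative $\p_{\xi_n}L$ is also the commutator of $L$ with a differential operator, namely with
\[
B_n+2(-1)^n\xi_n(L^{2n+1})_++4(-1)^n\sum_{0<m<n,\ m+n\ \mathrm{even}}\xi_m(L^{m+n+1})_+ .
\]

\subsection{Orthosymplectic symmetry}

We now find the counterpart of the CKP condition $\hat w\hat w^*=1$. The conjugation on $R((D^{-1}))$ is defined by $f^*=f$ for $f\in R$, $D^*=-D$, and $(PQ)^*=(-1)^{|P||Q|}Q^*P^*$. It preserves the splitting $P=P_++P_-$ and commutes with the action of $D_n$. We have $\p^*=-\p$, $\p_{\xi_0}^*=-\p_{\xi_0}$, $\bar D^*=-\bar D$ and $(D^{-1})^*=D^{-1}$.

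\begin{theorem}\label{thm:osp}
The map $\tau\mapsto\cK_\tau$ is a bijection from the solutions of \eqref{bil} with $\tau(0)=1$ onto the admissible solutions of \eqref{SWodd} that satisfy
\begin{equation}\label{osp}
\cK D^{-1}\cK^*=D^{-1}.
\end{equation}
For these solutions $\cL^*=-D\cL D^{-1}$, and the operators $B_n$ have no term of order zero.
\end{theorem}

\begin{proof}
Let $\cK$ be an admissible solution of \eqref{SWodd}, and let $A$ be its matrix. By Lemma~\ref{lem:Sato} and the proof of Theorem~\ref{thm:main}, $\cK$ comes from a solution $\tau$ exactly when $A$ is symmetric, and then $\tau=\sigma(v_A)$. So we must show that \eqref{osp} is equivalent to the symmetry of $A$. Put $Z=\cK D^{-1}\cK^*$ and $N=Z-D^{-1}$.

First work modulo $I$. By \eqref{body}, $\cK\equiv\Pi_0+\hat w\Pi_1$, where the projections $\Pi_0=\p_{\xi_0}\xi_0$ and $\Pi_1=\xi_0\p_{\xi_0}$ are conjugate to each other. Since $D^{-1}=\xi_0-\frac12\p^{-1}\p_{\xi_0}$, we get
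\[
N\equiv(\hat w\hat w^*-1)\xi_0\pmod I .
\]
For ordinary pseudo-differential operators one has the standard identity $\Res_z(Pe^{xz})(Qe^{-xz})=\Res_\p PQ^*$. So $\hat w\hat w^*=1$ if and only if $\Res_z\p^iw(t,z)\,\p^jw(t,-z)=0$ for all $i,j\ge0$. All Taylor coefficients of $w$ lie in $V_A$, and the series $\p^jw|_{t=0}$ span $V_A$. The condition is therefore equivalent to the vanishing of all the residues $\Res_zg_n(z)g_m(-z)=A_{mn}-A_{nm}$. Thus $A$ is symmetric if and only if $N\equiv0\pmod I$.

It remains to show that $N\equiv0\pmod I$ implies $N=0$. We have $\Lambda_nD^{-1}=D^{-1}\Lambda_n^*$. Indeed, for odd $n$ the operator $\Lambda_n$ is self-conjugate and commutes with $D$, while for even $n$ it is skew and anticommutes with $D$. It follows that $\cL_nZ=Z\cL_n^*$, and then \eqref{SWodd} gives
\[
D_nN=-(\cL_n)_-Z+Z(\cL_n)_-^*=B_nZ-ZB_n^* .
\]
Let $I_d$ be the ideal of series whose terms have degree at least $d$ in $\xi_1,\xi_2,\dots$, so that $I_1=I$. Suppose that $N\equiv0\pmod{I_d}$ for some $d\ge1$, and compute modulo $I_d$. The even operator $P=\cL_nD^{-1}$ satisfies $P^*=-D^{-1}\cL_n^*\equiv-P$. Its coefficient $p$ at $D^{-1}$ is odd, so $(pD^{-1})^*=pD^{-1}+O(D^{-2})$. Hence $p\equiv0$. Therefore $B_nD^{-1}=P_++pD^{-1}\equiv P_+$, and
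\[
D_nN\equiv B_nD^{-1}+(B_nD^{-1})^*\equiv(P+P^*)_+\equiv0 .
\]
By \eqref{Dn} this gives $\p_{\xi_n}N\equiv0\pmod{I_d}$ for every $n\ge1$, so $N\equiv0\pmod{I_{d+1}}$. By induction, $N=0$.

The same induction shows that $p=0$, and $p$ is the term of order zero in $B_n$. The formula for $\cL^*$ follows from $\cK^*=D\cK^{-1}D^{-1}$.
\end{proof}

\subsection{The original dressing operator}

The super wave function of \cite[Section~3]{LOS} depends on an odd parameter $\zeta$. It is given, together with its dressing operator $K$, by
\[
W=\frac1\tau\bigl(e^{\varphi}e^{\nabla(z)}+\zeta X(z)\bigr)\tau
=K\exp\Bigl(\varphi+\zeta\sum_{n\ge0}(2n+1)\xi_n(-z)^n\Bigr).
\]
Explicitly, $K=K_0(\p)+K_1(\p)\p_{\xi_0}$, where
\[
K_0(z)=\tau^{-1}e^{\nabla(z)}\tau,\qquad K_1(z)=\tau^{-1}e^{\nabla(z)}\sum_{n\ge0}z^{-n-1}\p_{\xi_n}\tau .
\]

\begin{theorem}\label{thm:nogo}
Let $\tau=\sigma\bigl(e^{y_0^2/2}\bigr)$, which is a solution of \eqref{bil}, and let $n\ge1$. There is no differential operator $B\in R[D]$ with
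\[
\p_{\xi_n}\bigl(K\p K^{-1}\bigr)=\bigl[B,K\p K^{-1}\bigr],
\]
even modulo $I$. The same is true with $D_n$ in place of $\p_{\xi_n}$.
\end{theorem}

\begin{proof}
All congruences are modulo $I$, where $D_n$ and $\p_{\xi_n}$ agree. Put $r=1-x$. From $\sigma(y_0)=\xi_0$ and \eqref{boson} we get $\sigma(v)\equiv(1+\xi_0\p_{y_0})e^{\sum t_kJ_k}v\big|_{y=0}$ for every $v\in\hat F$. On functions of $y_0$ the operator $J_1$ acts as $\frac12\p_{y_0}^2$, and the other $J_k$ act as zero. So $e^{\sum t_kJ_k}e^{y_0^2/2}=r^{-1/2}e^{y_0^2/(2r)}$. Hence $\tau_0=r^{-1/2}$, and
\[
Ke^\varphi\equiv u:=\Bigl(1-\frac2{zr}\Bigr)^{-1/2}e^\varphi,\qquad
K(\xi_0e^\varphi)\equiv\xi_0w,\qquad w=\Bigl(1+\frac1{zr}\Bigr)e^\varphi .
\]
Define $f_n(t)$ by $\p_{\xi_n}\log\tau\equiv\xi_0f_n$. Formula \eqref{w} gives
\[
1+\sum_{n\ge1}f_nz^{-n-1}=\tau_0^{-1}e^{-\nabla(z)}(\tau_0\hat w)
=\Bigl(1+\frac3{zr}\Bigr)\Bigl(1+\frac2{zr}\Bigr)^{-3/2}.
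\]
Thus $f_n=(-1)^n\frac{n\,(2n+1)!!}{(n+1)!}\,r^{-n-1}$, which is not constant.

Suppose that $B$ exists, and put $t_3=t_5=\dots=0$. Modulo $I$ the operator $C=K^{-1}(\p_{\xi_n}K-BK)$ commutes with $\p$, so its coefficients do not depend on $x$. Apply $\p_{\xi_n}K-BK=KC$ to $e^{xz}$ and take the coefficient of $\xi_0$. We obtain
\begin{equation}\label{obstr}
\bigl(f_n(x+2/z)-f_n(x)\bigr)u-\beta u=c(z)\,w
\end{equation}
for some $\beta\in\CC[[x]][\p]$ and $c\in\CC((z^{-1}))$. The left-hand side equals $\rho\,u$ with $\rho\in\CC[[x]][z,(zr-2)^{-1}]$, so
\[
c(z)=\rho(x,z)\Bigl(1+\frac1{zr}\Bigr)^{-1}\Bigl(1-\frac2{zr}\Bigr)^{-1/2}.
\]
If $c\ne0$, divide this identity by its value at $x=0$. It follows that $(z-2)/(z-2/r)$ is a square in the field $\CC((x))(z)$. This is false, since it has a simple zero. Hence $c=0$. The nonnegative powers of $z$ in \eqref{obstr}, after division by $e^{xz}$, now give $\beta=0$. So $f_n(x+2/z)=f_n(x)$, a contradiction.
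\end{proof}

\begin{remark}
The failure is not special to this example. For any solution $\tau$, a linear problem $\p_{\xi_1}W=BW$ gives $(e^{\nabla(z)}-1)f_1=0$ by the last step of the proof, so $f_1$ is constant. By \cite[Section~2]{YGC}, $f_1$ is a nonzero constant multiple of $\p^2\log\tau_0$. Thus such a linear problem is possible only if $\p^2\log\tau_0$ is constant.
\end{remark}

\section{Hafnian and determinant formulae}\label{sec:Hf}

Lemma~\ref{lem:Gamma} allows Wick's rule to be applied with all the odd times present. We use it first for the basis vectors of $F$ and then for the tau functions.

\subsection{Polynomials $\mathsf C_\lambda$}

For a partition $\lambda=(2n_1+1,\dots,2n_k+1)$ with odd parts, the polynomial of \cite[Section~4]{LOS} is
\[
\mathsf C_\lambda=d_\lambda^{-1}\sigma(y_{n_1}\cdots y_{n_k}),\qquad
d_\lambda^2=(-1)^{n_1+\dots+n_k}\prod_im_i!,
\]
where the $m_i$ are the multiplicities of the parts. Define $\mu_n$ and $M_{mn}$ by
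\begin{gather}
\sum_{n\ge0}\mu_nz^n=e^{\hat\varphi(z)}\eta(-z),\notag\\
\sum_{m,n\ge0}M_{mn}z^mu^n=
\frac{e^{\hat\varphi(z)+\hat\varphi(u)}\bigl[(1-\epsilon(z))(1-\epsilon(u))-(z-u)\eta(-z)\eta(-u)\bigr]-1}{z+u}.\label{M}
\end{gather}
The numerator in \eqref{M} is symmetric and vanishes at $u=-z$. So $M_{mn}=M_{nm}$ is an even polynomial in $\bt$ of weight $m+n+1$. For a symmetric matrix of even order, $\Hf$ denotes the sum, over all partitions of the index set into pairs, of the products of the corresponding entries.

\begin{theorem}\label{thm:Hf}
For every partition $\lambda=(2n_1+1,\dots,2n_k+1)$,
\[
d_\lambda\mathsf C_\lambda=
\begin{cases}
\cU^{-1}\Hf\bigl(M_{n_in_j}\bigr)_{1\le i,j\le k},&k\ \text{even},\\[1mm]
\cU^{-1}\displaystyle\sum_{a=1}^k\mu_{n_a}\Hf\bigl(M_{n_in_j}\bigr)_{i,j\ne a},&k\ \text{odd}.
\end{cases}
\]
\end{theorem}

\begin{proof}
Let $c_n$ be commuting parameters and $\gamma=\Gamma(\sum c_ny_n)\Gamma^{-1}$. By \eqref{conj}, $\gamma$ is an even linear combination of the modes of $\phi$ and $\psi$. Write $\gamma=\gamma_++\gamma_0+\gamma_-$, where $\gamma_+$ contains the creation operators, $\gamma_-$ contains the annihilation operators, and $\gamma_0=(\sum c_n\mu_n)\psi_0$. Then $\gamma_0$ commutes with $\gamma_\pm$ and has square zero, and $[\gamma_-,\gamma_+]$ is a scalar. By Lemma~\ref{lem:Gamma} and \eqref{ell},
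\[
\cU\sigma\bigl(e^{\sum c_ny_n}\bigr)=\ell(e^\gamma1)=\Bigl(1+\sum c_n\mu_n\Bigr)e^{\frac12[\gamma_-,\gamma_+]}.
\]
The terms quadratic in $c$ show that $[\gamma_-,\gamma_+]=\sum c_mc_n\,\cU\sigma(y_my_n)$. Expanding in $u/z$, we have
\[
\phi(z)\phi(u)1=\frac1{z+u}+\sum_{m,n\ge0}y_my_nz^mu^n,\qquad
\ell\bigl(\psi(z)\psi(u)1\bigr)=\frac{z-u}{z+u}.
\]
Apply $\ell\,\Gamma$ to the first equality and use \eqref{conj}. The result is $\cU\sigma(y_my_n)=M_{mn}$. Hence
\begin{equation}\label{gen}
\cU\sigma\bigl(e^{\sum c_ny_n}\bigr)=\Bigl(1+\sum_nc_n\mu_n\Bigr)\exp\Bigl(\frac12\sum_{m,n}M_{mn}c_mc_n\Bigr).
\end{equation}
It remains to differentiate in $c_{n_1},\dots,c_{n_k}$ at $c=0$.
\end{proof}

Modulo $I$ the operator $\cU$ is the identity, and $M_{mn}$ is the hook Schur function $s_{(m|n)}(t)$. This is the case treated in \cite{LOS}.

\subsection{The tau function as a determinant}

We interpret $\det(1-AM)^{-1/2}$ as $\exp\sum_{k\ge1}\frac1{2k}\operatorname{tr}\bigl((AM)^k\bigr)$. This is a well-defined element of $R$ for any $A$, since only finitely many terms have a given weight.

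\begin{theorem}\label{thm:det}
The solutions of \eqref{bil} with $\tau(0)=1$ are exactly the series
\begin{equation}\label{det}
\tau=\sigma(v_A)=\cU^{-1}\Bigl(\det\bigl(1-AM(\bt)\bigr)^{-1/2}\Bigr),\qquad A=A^{\mathrm T}.
\end{equation}
The matrix $A$, and hence the whole of $\tau$, is determined by $\tau_0$ as follows. With $[z^{-1}]=(z^{-1},z^{-3}/3,\dots)$, put
\[
\cA(z,u)=\sum_{m,n\ge0}(-1)^{m+n}A_{mn}z^{-m-1}u^{-n-1},\qquad
S(z_1,\dots,z_k)=\tau_0\Bigl(-2\sum_{i=1}^k[z_i^{-1}]\Bigr)^{-2}.
\]
Then
\begin{equation}\label{recover}
\bigl(1+(z+u)\cA(z,u)\bigr)^2=\frac{(z+u)^2S(z)S(u)-(z-u)^2S(z,u)}{4zu}.
\end{equation}
\end{theorem}

\begin{proof}
Each homogeneous part of \eqref{det} and \eqref{recover} involves finitely many entries of $A$. So we may assume that $A$ has finitely many nonzero entries. By \eqref{gen}, for even $v$ we have
\[
\cU\sigma(v)=\exp\Bigl(\frac12\sum_{m,n}M_{mn}\p_{y_m}\p_{y_n}\Bigr)v\,\Big|_{y=0}.
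\]
For $v=v_A$ the Gaussian integral formula gives $\det(1-AM)^{-1/2}$. Together with Lemma~\ref{lem:Gauss}, this proves the first statement.

At $\xi=0$ and $t=-2\sum[z_i^{-1}]$ we have $e^{\varphi(t,z)}=\prod_i\frac{z_i-z}{z_i+z}$. Let $G=\bigl(\frac1{z_i+z_j}\bigr)_{1\le i,j\le k}$. Cauchy's determinant, applied to $G$ and to $G$ bordered by one row and one column, gives
\[
\frac{e^{\varphi(t,z)+\varphi(t,u)}}{z+u}=\frac1{z+u}-\sum_{i,j}\frac{(G^{-1})_{ij}}{(z_i+z)(z_j+u)}.
\]
So $M_{mn}=-(-1)^{m+n}\sum_{i,j}(G^{-1})_{ij}z_i^{-m-1}z_j^{-n-1}$ at this point, and
\[
S(z_1,\dots,z_k)=\det(1-AM)=\frac{\det\bigl(G_{ij}+\cA(z_i,z_j)\bigr)}{\det G}.
\]
The case $k=1$ gives $\frac1{2z}+\cA(z,z)=\frac{S(z)}{2z}$. Substituting this in the case $k=2$ yields \eqref{recover}. The series $1+(z+u)\cA(z,u)$ in $z^{-1}$ and $u^{-1}$ has constant term $1$, so it is determined by its square.
\end{proof}

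For related determinant formulae at $\xi=0$, see \cite{AHH,WGC}.

\begin{remark}
No finite set of the equations \eqref{SWodd} suffices in Theorem~\ref{thm:main}. Take $\tau=1+\xi_N\xi_{N+1}$ with $N\ge2$, so that $T=\tau$. The series $\cE$ is the wave function of the constant $1$, and $\tilde\xi_m$ involves only the $\xi_n$ with $n\ge m$. By Lemma~\ref{lem:U}, the components of $\cW$ are therefore right linear combinations of those of $\cE$, with coefficients depending only on $z,\xi_N,\xi_{N+1},\dots$. Hence $D_n\cW=\Lambda_n\cW$ for $n<N$. This means $(D_n\cK)\cK^{-1}+\cL_n=\Lambda_n$, and the negative part of this equality is \eqref{SWodd}. But $\tau$ does not satisfy \eqref{bil}, because by Theorem~\ref{thm:det} the only solution with $\tau_0=1$ is $\tau=1$.
\end{remark}

\appendix

\section{Examples}

(I) \emph{The first odd flow.} Let $\tau$ be a solution. Write $\cW=(1+O(z^{-1}))\cE+(b_1z^{-1}+O(z^{-2}))D\cE$, where $b_1=-D\log T$ by Lemma~\ref{lem:K}. From $D_1\cE=-zD\cE$ and $D^2\cE=-2z\cE$ we find
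\[
(D_1+\p D)\cW=\bigl(4b_1z+O(1)\bigr)\cE+\bigl(Db_1+O(z^{-1})\bigr)D\cE .
\]
By Theorem~\ref{thm:osp}, $B_1$ has no term of order zero. So the linear problem in the time $t_{3/2}=2\xi_1$ is
\[
\bigl(\p_{\xi_1}+2\xi_1\p_3\bigr)\cW=\bigl(-\p D-4(D\log T)\,\p+2(\p\log T)\,D\bigr)\cW .
\]

(II) \emph{The solution of Theorem~\ref{thm:nogo}.} Here $A_{00}=1$ is the only nonzero entry of $A$, and $M_{00}=x$. So $T=r^{-1/2}$ with $r=1-x$. At $\xi_2=\xi_3=\dots=0$ we have $\cU=1+2\xi_1\p\,\p_{\xi_0}-2\xi_0\xi_1\p^2$, and
\begin{gather*}
\tau=r^{-1/2}\Bigl(1+\frac{3\xi_0\xi_1}{2r^2}\Bigr),\qquad B_1=-\p D+\frac{4\xi_0}r\,\p+\frac1r\,D,\\
\cW=e^\varphi\Bigl(1-2\xi_0\xi_1\Bigl(z^2+\frac zr\Bigr),\ \ \xi_0\Bigl(1+\frac1{zr}\Bigr)-\xi_1z\Bigr).
\end{gather*}
The equation $D_1\cW=B_1\cW$ can be checked directly from these formulae.

(III) \emph{A one-soliton solution.} For $A_{mn}=\alpha\,p^{m+n}$ with $p\ne0$, formulae \eqref{M} and \eqref{det} give
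\[
\cU\tau=\biggl(1+\frac\alpha{2p}-\frac\alpha{2p}\exp\Bigl(2\varphi(t,p)-4\sum_{0\le m<n}(-1)^n\xi_m\xi_np^{m+n+1}\Bigr)\biggr)^{-1/2}.
\]

\begin{thebibliography}{99}
\footnotesize\itemsep=0pt

\bibitem{An}
Anguelova I.I., The two bosonizations of the CKP hierarchy: overview and character identities, arXiv:1708.04992.

\bibitem{AHH}
Arthamonov S., Harnad J., Hurtubise J., Lagrangian Grassmannians, CKP hierarchy and hyperdeterminantal relations, arXiv:2202.13991.

\bibitem{CW}
Chang L., Wu C.-Z., Tau function of the CKP hierarchy and non-linearizable Virasoro symmetries, arXiv:1208.1374.

\bibitem{DJKM4}
Date E., Jimbo M., Kashiwara M., Miwa T., Transformation groups for soliton equations. IV.~A new hierarchy of soliton equations of KP-type, \textit{Phys.~D} \textbf{4} (1982), 343--365.

\bibitem{DJKM6}
Date E., Jimbo M., Kashiwara M., Miwa T., Transformation groups for soliton equations. VI.~KP hierarchies of orthogonal and symplectic type, \textit{J.~Phys. Soc. Japan} \textbf{50} (1981), 3813--3818.

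\bibitem{KL}
Kac V.G., van de Leur J.W., Super boson-fermion correspondence of type $B$, in Infinite-Dimensional Lie Algebras and Groups, \textit{Adv. Ser. Math. Phys.}, Vol.~7, World Sci. Publ., Teaneck, NJ, 1989, 369--406.

\bibitem{KZ}
Krichever I., Zabrodin A., Kadomtsev--Petviashvili turning points and CKP hierarchy, arXiv:2012.04482.

\bibitem{MR}
Manin Yu.I., Radul A.O., A supersymmetric extension of the Kadomtsev--Petviashvili hierarchy, \textit{Comm. Math. Phys.} \textbf{98} (1985), 65--77.

\bibitem{Mu}
Mulase M., A new super KP system and a characterization of the Jacobians of arbitrary algebraic super curves, \textit{J.~Differential Geom.} \textbf{34} (1991), 651--680.

\bibitem{Ra}
Rabin J.M., The geometry of the super KP flows, \textit{Comm. Math. Phys.} \textbf{137} (1991), 533--552.

\bibitem{Sa}
Sato M., Soliton equations as dynamical systems on infinite dimensional Grassmann manifolds, \textit{RIMS Kokyuroku} \textbf{439} (1981), 30--46.

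\bibitem{Ta}
Takama M., Grassmannian approach to super KP hierarchies, hep-th/9506165.

\bibitem{UYI}
Ueno K., Yamada H., Ikeda K., Algebraic study on the super-KP hierarchy and the ortho-symplectic super-KP hierarchy, \textit{Comm. Math. Phys.} \textbf{124} (1989), 57--78.

\bibitem{LOS}
van de Leur J.W., Orlov A.Yu., Shiota T., CKP hierarchy, bosonic tau function and bosonization formulae, \textit{SIGMA} \textbf{8} (2012), 036, 28~pages, arXiv:1102.0087.

\bibitem{WGC}
Wang S., Guan W., Cheng J., Bosonic construction of CKP tau function, arXiv:2404.09217.

\bibitem{YGC}
Yang Y., Geng L., Cheng J., CKP hierarchy and free bosons, arXiv:2105.07344.

\end{thebibliography}
\end{document}
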